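# Provably fast swap Monte Carlo for a glass of soft spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlocal Monte Carlo equilibrates a three-dimensional soft sphere glass former with random pair diameters down to arbitrarily low temperature. At large density ρ and low temperature, standard Monte Carlo leaves the structure frozen for exp(cρ²) sweeps. With swaps and jumps the relaxation time is at most exp(Cρ), for any temperature and any large number N of particles. For ρ of order log N, adding swaps alone reduces a superpolynomial relaxation time to fewer than N sweeps.

---

How a liquid stops flowing on cooling or compression is still not understood, and much of the evidence comes from simulation. But standard Monte Carlo (MC) inherits the slowness it is meant to explain, so the most interesting equilibrium states are the hardest to produce.

Nonlocal moves are the most successful remedy. Grigera and Parisi [1] showed that exchanging unlike particles [2] speeds up the thermalization of binary soft spheres, and reported equilibration of 34 particles well below the usual glass transition. That mixture later proved prone to crystallization [3]. Ninarello, Berthier and Coslovich [4] adapted the model to the algorithm, using polydispersity and nonadditive diameters, and estimated gains of ten orders of magnitude. Collective swaps add to these gains [5,6]. All this evidence is numerical. Moreover, the accelerated dynamics itself becomes glassy at a lower temperature, as approximate theories also predict [7].

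Rigorous work has concentrated on identical particles in the grand canonical ensemble [8–10]. Insertion and deletion relax fast below a threshold activity, which is infinite if the Mayer function is positive definite [8,9]. These results do not show that the systems they cover are glassy.

Here we give what is, to our knowledge, the first proof that swaps accelerate a three-dimensional off-lattice glass former by an unbounded factor. Our bounds for the nonlocal algorithms do not deteriorate as T→0. As in [4], the model is adapted to the algorithm: each pair has its own diameter. Related models have random pair energies [11] or random shifts [12]. Lattice versions have also been studied, in which identity swaps are seen to equilibrate efficiently [13].

The N particles lie in a periodic cube of side L, with V=L³ and ρ=N/V. Their energy is

$$\mathcal V=\sum_{i<j}v(r_{ij}/\sigma_{ij}),\tag{1}$$

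where v is finite, positive and nonincreasing on (0,1), and zero on [1,∞]. Examples are harmonic spheres and the potential $s^{-12}$ of [1], cut off at s=1. The diameters are quenched and independent, with

$$\mathrm{Prob}(\sigma_{ij}>r)=\psi(r)=q(1-r)_+^p\qquad(r\ge0),\tag{2}$$

where 0<q<1 and p≥2. Thus a fraction 1−q of the pairs, as small as we like, does not interact.

We use three moves in continuous time, each accepted with the Metropolis probability.

- *Shift.* At rate 1, each particle tries a displacement uniform in [−Δ,Δ]³, where 0<Δ≤1/200.
- *Swap.* At rate 1/N, each pair tries to exchange positions.
- *Jump.* At rate 1, each particle tries to move to a uniform point of the box [14].

A unit of time (a sweep) comprises O(N) trials. MC uses shifts only. The swap algorithm (SW) uses shifts and swaps; it is that of [1], except that a swap is not combined with a shift. The algorithm JSW uses all three moves.

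Throughout,

$$0<T\le1,\qquad 1\le\rho\le\varepsilon\log N,\qquad m=\rho+(\log N)^{2/3}.$$

The positive constants c, C, ε and ρ₀ depend only on p, q and v. We take ε so small, and N so large, that every factor $e^{Cm}$ met below is less than $N^{1/100}$. "With high probability" refers to the diameters as N→∞. For an observable A, $A_t(X)$ is its expected value at time t when the dynamics starts from X. Var is the equilibrium variance.

**Theorem 1.** With high probability, JSW satisfies $\mathrm{Var}\,A_t\le e^{-2t/\tau}\mathrm{Var}\,A$ for all A, with $\tau\le e^{C\rho}$. Suppose the particles are initially inserted one at a time, each with density proportional to its Boltzmann factor with the earlier ones. Then after $Ne^{C\rho}$ sweeps the total variation distance to equilibrium is at most $e^{-\sqrt N}$.

**Theorem 2.** With high probability, SW satisfies $\mathrm{Var}\,A_t\le e^{-2t/\tau}\mathrm{Var}\,A+e^{-m^2/3}$ for all |A|≤1, with $\tau\le(L/\Delta)^2e^{Cm}$.

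**Theorem 3.** Let p be a sufficiently large constant, ρ≥ρ₀ and T≤c/ρ². Run MC from equilibrium. With probability at least $1-e^{-c\rho^2}-o(1)$ over diameters and trajectory, there is a set containing 99% of the particles initially in a given unit ball with the following property. Any two of its members initially within distance 1/5 keep their distance to within 1/50 up to time $e^{c\rho^2}$.

The idea is that nonlocal moves let a particle choose new neighbors. They therefore feel only the average Mayer function, which is positive definite. Under shifts a particle keeps the neighbors it has, and these form a rigid network.

We begin with some properties of typical diameters. Put

$$b_{ij}(x)=e^{-v(|x|/\sigma_{ij})/T},\qquad f_{ij}=1-b_{ij},\qquad \bar f=\mathbb E f_{ij},\qquad u=-\log(1-\bar f)\le\frac{\psi}{1-q}.$$

Let $W=\prod_{i<j}b_{ij}$, Z=∫W and π=W/Z, with averages ⟨·⟩. Write ω=4π/3 and $\int_y=V^{-1}\int dy$. The insertion weight and free volume of particle i are

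$$w_i(y)=\prod_{j\ne i}b_{ij}(y-x_j),\qquad F_i=\int_y w_i(y).$$

By Jensen's inequality, any configuration of at most N points obeys

$$\bar F=\int_y\prod_j[1-\bar f(y-x_j)]\ \ge\ F_*=e^{-\omega\rho/(1-q)}.$$

We use McDiarmid's inequality [15]. If each of n independent variables can change a function by at most d, the function deviates from its mean by s with probability at most $2e^{-2s^2/(nd^2)}$. One diameter changes $F_i$ by at most ω/V, so

$$\mathbb EF_i\ge F_*,\qquad \mathrm{Prob}\big(|F_i-\mathbb EF_i|>F_*/8\big)\le e^{-N^{0.9}}.\tag{3}$$

This holds at fixed positions, and also after averaging the positions over any law independent of the diameters of i.

**Lemma.** The following hold with high probability.

(a) For all real functions $G_i$,

$$\sum_{i\ne j}\int_y\int_{y'}G_i(y)f_{ij}(y-y')G_j(y')\ge-\rho N^{-1/5}\sum_i\int_yG_i^2 .$$

(b) Delete any set of at most log³N particles, and set at most log³N diameters to zero. For every remaining i, the resulting system has $Z\ge\frac12VF_*Z_{-i}$, where $Z_{-i}$ omits i.

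(c) In every configuration, all but at most $N^{1/4}$ particles have $|F_j-\bar F|\le F_*/4$.

(d) Let U be a set of at most Cm labels, where C is any prescribed constant. Let i∉U and $t_k\ge0$. The set of j∉U∪{i} with $\sigma_{jk}\le t_k$ for all k∈U has at least $\frac12N(1-q)^{|U|}$ elements. At least a fraction (1−q)/2 of them have $\sigma_{ij}=0$.

*Proof.* (a) Since v is monotone, $f_{ij}(x)=\int\mathbf 1\{|x|<s\sigma_{ij}\}\,\mu(ds)$ almost everywhere, for a measure μ of mass at most 1 on (0,1]. Hence $\bar f$ is a positive mixture of the functions ψ(|x|/s). These are positive definite in three dimensions for p≥2 [16]. With $\bar f$ in place of $f_{ij}$, adding and subtracting the terms i=j bounds the form below by $-(\omega/V)\sum_i\int_yG_i^2$.

Let M(x) be the matrix $f_{ij}(x)-\bar f(x)$, with zero diagonal. The remainder is at most $V^{-1}\int_{|x|<1}\|M(x)\|dx\,\sum_i\int_yG_i^2$ in absolute value. Only closed walks with a repeated vertex contribute to $\mathbb E\,\mathrm{tr}M^4$, so $\mathbb E\|M\|\le(2N^3)^{1/4}$. Markov's inequality gives (a).

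(b) The ratio $Z/(VZ_{-i})$ is the average of $F_i$ in the system without i. Apply (3) to each of the $e^{O(\log^4N)}$ cases.

(c) Fix a set J of $\lceil N^{1/4}\rceil$ labels. Round the positions to a grid of spacing about 1/N, and drop from $F_j$ and $\bar F$ the factors due to particles in J. By the representation of $f_{ij}$ above, the changes are $O(N^{1/4}/V)$. The $F_j$ with j∈J are now independent, so by (3) they all deviate with probability at most $e^{-N^{1.15}}$. There are only $e^{O(N\log N)}$ choices of J and of grid configuration.

(d) The size bound follows from McDiarmid's inequality with all $t_k=0$. Now condition on the diameters not involving i. For each U at most $N^{|U|}$ different sets occur, and the same inequality applies to the $\sigma_{ij}$ in each. There are $e^{O(\log^2N)}$ cases, each failing with probability at most $e^{-N^{0.9}}$. ∎

Let Q be the joint law of the diameters and an equilibrium configuration, restricted to diameters satisfying the Lemma. By (b), the positions of k≤log³N given particles have joint density at most

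$$\Big(\frac{2}{VF_*}\Big)^k\prod b_{ij},\tag{4}$$

the product running over their pairs.

This bounds the local density. Divide the box into cubic *microcells* of side between 1/(8p) and 1/(4p), and volume ω₀. Since ψ(1/p)≥q/4, two points of a microcell have u≥κ, where $e^{-\kappa}=1-\frac q4(1-e^{-v(1/2)})$. By (4), a microcell holds k or more particles with Q-probability at most $(2\rho\omega_0/F_*)^ke^{-\kappa k(k-1)/2}$. Take k to be a large multiple of s, where ρ≤s≤log N. For any ball Ω of radius R≥1 we obtain

$$Q(\text{some ball of radius 3 centered in }\Omega\text{ holds more than }C_1s\text{ particles})\le CR^3e^{-s^2}.\tag{5}$$

Here C₁ is p³ times a constant independent of p.

*Proof of Theorem 1.* Let $X^{i,y}$ be X with particle i moved to y, and $g_i(y)=A(X^{i,y})-A(X)$. Consider the reversible generator and Dirichlet form

$$\mathcal LA=\sum_i\int_yw_ig_i,\qquad D(A)=\tfrac12\sum_i\Big\langle\int_yw_ig_i^2\Big\rangle .$$

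A Metropolis jump is accepted with probability at least $w_i(y)$, so the Dirichlet form of JSW is at least D. It suffices to prove

$$D(A)\ge\gamma\,\mathrm{Var}\,A,\qquad\gamma=e^{-C\rho}.\tag{6}$$

We use a Bochner identity of the kind introduced in [17], and exploit positive definiteness as in [8]. Expand $\langle(\mathcal LA)^2\rangle$ and insert $1=b_{ij}(y-y')+f_{ij}(y-y')$ in the terms with i≠j. The weight $\pi w_i(y)w_j(y')b_{ij}(y-y')$ is symmetric under $x_i\leftrightarrow y$ and under $x_j\leftrightarrow y'$. Averaging over these exchanges turns $g_i(y)g_j(y')$ into $H^2/4$, where H is the change of $g_i(y)$ when j moves to y′. The term i=j is $F_i^2$ times the conditional variance of A over $x_i$. Thus

$$\langle(\mathcal LA)^2\rangle=\tfrac12\sum_i\Big\langle F_i\int_yw_ig_i^2\Big\rangle+\tfrac14\sum_{i\ne j}\Big\langle\int_y\!\int_{y'}w_iw_jb_{ij}H^2\Big\rangle+\sum_{i\ne j}\Big\langle\int_y\!\int_{y'}w_ig_i\,f_{ij}\,w_jg_j\Big\rangle.\tag{7}$$

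By (a), the last term is at least $-2\rho N^{-1/5}D(A)$. The difficulty is that at low T there are configurations in which $F_i$ is almost zero. We show that the second term compensates for them.

Fix i and two *pins*, $x_i=\xi$ and $y=\xi'$. Primes refer to the system of the other particles in the presence of a copy of i at each pin. With $h=g_i(\xi')$, the first two terms of (7) are an integral of $\frac12[\langle F_ih^2\rangle'+D'(h)]$, while D(A) is the same integral of $\frac12\langle h^2\rangle'$. We claim that for every h

$$\langle F_ih^2\rangle'+D'(h)\ge2\gamma\langle h^2\rangle'.\tag{8}$$

Call j a *blocker* if $\sigma_{ij}>0$, and let $n=\lceil16\omega\rho\rceil$. Let $\chi_k^n(y;X)$ be the indicator of three conditions: y is farther than 2 from the pins, it has exactly k blockers within distance 1, and it has at most n particles within distance 2. Define

$$\Phi_k=\Big\langle h^2\bar F\int_y\chi_k^n\Big\rangle',\qquad\mathcal E=D'(h)+N^{-1/2}\langle h^2\rangle'.$$

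In any configuration, at least half of all y have at most n particles within distance 2. Also $w_i(y)=1$ when k=0. Therefore

$$\sum_{k=0}^n\Phi_k\ge\tfrac13F_*\langle h^2\rangle',\qquad\Phi_0\le\langle F_ih^2\rangle'.\tag{9}$$

For k≥1 we compare $\Phi_k$ with $\Phi_{k-1}$ by letting a blocker leave and a nonblocker arrive. Put

$$a_j(x)=\int_y\mathbf 1\{|y-x|<1\}\,\chi_{k-1}^{n-1}(y;X\setminus j)\le\omega/V,$$

$$O_j=\langle h^2F_j'\,a_j(x_j)\rangle',\qquad I_j=\Big\langle h^2\int_xw_j'(x)a_j(x)\Big\rangle'.$$

By reversibility, $O_j$ equals $I_j$ with h(X) replaced by $h(X^{j,x})$. Hence $O_j\le2I_j+4D_j'$ and $I_j\le2O_j+4D_j'$, where $D_j'$ is the j-th term of D′(h).

By (c), $\bar F/2\le F_j'\le2\bar F$ for all but $N^{1/4}$ particles. Counting the particles near y then gives

$$k\Phi_k\le2\sum_{\rm blockers}O_j+\mathcal E,\qquad\sum_{\rm nonblockers}O_j\le2n\Phi_{k-1}+\mathcal E .$$

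To compare arrivals, fix X, y and x, and let U be the set of particles within distance 2 of y. Only |U|≤n contributes, and the terms j∈U add at most $(n\omega/V)\langle h^2\rangle'$. For j∉U the indicator does not depend on j, and $w_j'(x)=\prod_{l\in U}b_{jl}(x-x_l)$. Each factor is nonincreasing in $\sigma_{jl}$. As a function of j, the product is therefore a positive mixture of indicators of the sets in (d). It follows that

$$\sum_{\rm blockers}I_j\le\frac2{1-q}\sum_{\rm nonblockers}I_j+\mathcal E.$$

Chaining these bounds gives $k\Phi_k\le Cn\Phi_{k-1}+C\mathcal E$, and by iteration $\Phi_k\le e^{Cn}(\Phi_0+C\mathcal E)$. Insert this in (9) and absorb the term in $N^{-1/2}$. The result is (8).

Equations (7) and (8) give $\langle(\mathcal LA)^2\rangle\ge\gamma D(A)$, so the bounded self-adjoint operator $-\mathcal L$ has no spectrum in (0,γ). Its kernel consists of the constants, because W>0 almost everywhere. This proves (6).

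For the sequential start, the diameters of each new particle are independent of the positions already chosen. By (3), every insertion finds free volume at least $F_*/2$, except with probability $Ne^{-N^{0.9}}$ on average over the diameters. Outside this exception, the initial density relative to π is at most $(2/F_*)^N$. Markov's inequality and (6) give the stated mixing time. ∎

*Proof of Theorem 2.* We imitate a jump by shifts and swaps, and compare Dirichlet forms by the path method [18].

Let $n_1=C_1m$, $\alpha=\frac14(1-q)^{3n_1}$ and $Y=X\setminus i$. Given a set U of labels other than i, call j∉U∪{i} a *carrier* if

- $\sigma_{jk}=0$ for all k∈U, and
- $\sigma_{ik}=0$ for all k≠j of Y within distance 1 of $x_j$.

Call i *good* if no ball of radius 3 holds more than $n_1$ particles of Y, and every U with $|U|\le2n_1$ has at least αN carriers.

By (b), the law of Y is at most $2/F_*$ times the equilibrium law without i, which is independent of the diameters of i. Given the density condition and the size bound in (d), the number of carriers has mean at least 2αN. One diameter of i changes it by at most $n_1$. McDiarmid's inequality, a union bound over U, and (5) give $Q(i\text{ not good})\le CNe^{-m^2}$. So with high probability $\sum_i\pi(i\text{ not good})\le e^{-m^2/2}$.

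Let i be good and $\ell=\lceil L/\Delta\rceil$. Divide the shortest segment from $x_i$ to y into equal steps $z_0,\dots,z_\ell$. For uniform y, the step vector has density at most 64 times that of a trial shift. Choose $j_1$ uniformly among the carriers for the labels within distance 2 of $z_0$. Choose $j_{t+1}$ uniformly among the carriers for the labels within distance 2 of $z_t$ or of $x_{j_t}$. All positions here refer to Y. The path is as follows.

- Swap i with $j_1$, and shift $j_1$ to $z_1$.
- For t=1,…,ℓ−1, swap i with $j_{t+1}$, swap $j_t$ with $j_{t+1}$, and shift $j_{t+1}$ to $z_{t+1}$.
- Swap i with $j_\ell$.

These 3ℓ moves lead from X to $X^{i,y}$. In the intermediate states the displaced particles interact with nothing. Every state of the path thus has weight at least $W(Y)w_i(x_i)w_i(y)$, which is the weight of the jump in D. In the Dirichlet form $D_{\rm SW}$ of SW, a move is weighted by the smaller of its two Boltzmann weights.

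Apply the Cauchy–Schwarz inequality along the path and consider one of the 3ℓ moves. For fixed labels and step vector, the map from X to the state before the move preserves volume. There are two cases.

- A shift involves i and one carrier, which takes a given value with probability at most 1/(αN). Summing over i, shifts at this position of the path contribute at most $64\alpha^{-1}D_{\rm SW}$.
- A swap involves i and one or two carriers, which take given values with probability at most $(\alpha N)^{-1}$ or $(\alpha N)^{-2}$. Summing over the label not swapped, if any, the contribution is at most $2\alpha^{-2}D_{\rm SW}$.

For |A|≤1 we conclude that

$$\gamma\,\mathrm{Var}\,A\le D(A)\le576\,\ell^2\alpha^{-2}D_{\rm SW}(A)+2e^{-m^2/2}.$$

Apply this to $A_t$ and integrate $\frac d{dt}\mathrm{Var}\,A_t=-2D_{\rm SW}(A_t)$. ∎

It remains to show that the model really is a glass under local moves.

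*Proof of Theorem 3.* We compute in the planted ensemble [19], $P_*(d\sigma,dX)=\mathrm{Prob}(d\sigma)\,W\,dX/\mathbb EZ$. There the positions have the Gibbs law ν of the pair potential u at unit temperature. Given the positions, the diameters are independent, each with its law tilted by $b_{ij}$.

The following *transfer rule* takes us back to Q. Suppose a random transformation changes at most log³N diameters, and maps the restriction of $P_*$ to an event G into a measure at most $\lambda P_*$. Then Q(G)≤2λ.

To see this, let σ satisfy the Lemma and let σ′ be its image. Let Z⁰ be the partition function with the changed diameters set to zero. By (b), each such pair is within range in that system with probability at most $2\omega/(VF_*)$. Hence Z(σ)≥Z⁰/2≥Z(σ′)/2. The rule follows because Q has density at most $\mathbb EZ/Z$ with respect to $P_*$, and this ratio integrates to 1.

We first exclude voids. Divide the box into cubic *cells* of side between 1/200 and 1/100, and put $k=\lfloor\rho\omega_0/2\rfloor$. Suppose a given cell holds fewer than k particles. By (5), at a cost $Ce^{-\rho^2}$ we may assume that the ball of radius 3 around it holds at most C₁ρ particles, and that every such ball holds at most C₁ log N.

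At least N/2 particles lie in microcells holding k or more. Pick one of them uniformly, together with k−1 random companions in its microcell. A given set is picked with probability at most 2k/N, and its u-energy is at least κk(k−1)/2. Place these particles uniformly in the concentric cube of half the side in the given cell.

Now $\int u=O(p^{-3})$, and particles outside the cell are at least 1/800 away. The mean new energy of the moved particles is therefore at most

$$k^2\Big[O(p^{-3})+O\big(p^6(1-1/800)^p\big)\Big]\le\kappa k^2/8$$

for large p. This fixes p. Condition the placement on the new energy being at most κk²/4, an event of probability at least 1/2. Then redraw, from the planted conditional law, the O(log²N) diameters between a moved particle and its old or new neighbors.

Given the final state, there are at most $4^k$ choices of the moved set and V/ω₀ choices of its microcell. So the transfer rule applies with $\lambda\le C^ke^{-\kappa k(k-1)/2+\kappa k^2/4}$. Thus, for some c₀>0, a cell holds fewer than c₀ρ particles with Q-probability at most $e^{-c\rho^2}$.

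Next fix δ<10⁻³ with the following property. Any correspondence between two sets of diameter at most 1 in ℝ³ that changes distances by at most 6δ is within 10⁻³ of a Euclidean isometry. Such a δ exists by compactness: as δ→0, a Hausdorff limit of these correspondences preserves distances, and so extends to an isometry.

Say that two particles are in *contact* if $\sigma_{ij}>r_{ij}-\delta$. Under $P_*$, given the positions, contacts are independent. For $r_{ij}\le0.7$ their probability is at least $\mathrm{Prob}(r_{ij}-\delta<\sigma\le r_{ij})\ge c_1>0$.

Put ζ=c₀c₁/400. Call i *caged* if every cell contained in the ball of radius 1/5 about $x_i$ holds at least 100ζρ particles in contact with i. Suppose K cubes of diameter δ suffice to cover any set of diameter 1, and put η=ζ/K². Call a configuration *regular* in a ball Ω of radius R if the following hold there.

- (R1) Balls of radius 3 hold at most C₁ρ particles, and cells hold at least c₀ρ.
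- (R2) No pair has $\sigma_{ij}>r_{ij}+\delta$.
- (R3) Any two disjoint sets of at least ηρ particles, whose union has diameter at most 0.7, are joined by a contact.
- (R4) Unit balls hold at most ζρ uncaged particles.

We claim that

$$Q(\text{not regular in }\Omega)\le CR^3e^{-c\rho^2}.\tag{10}$$

Condition (R1) has been treated, and we may assume it in a slightly larger ball. A pair violating (R2) has energy at least v(1−δ). For T≤v(1−δ)/ρ², (4) bounds the probability of such a pair by $e^{C\rho-\rho^2}$ per unit volume.

For (R3) and (R4), cover Ω with O(R³) balls of radius 3. Apply the transfer rule to the transformation that redraws the diameters within one such ball. There (R3) fails with planted conditional probability at most $4^{C_1\rho}(1-c_1)^{\eta^2\rho^2}$.

For (R4), fix ⌈ζρ⌉ particles and count only their contacts with the other particles. These counts are independent. In each relevant cell their mean is at least 200ζρ. By the Chernoff bound, (R4) fails with probability at most $2^{C_1\rho}(Ce^{-c\rho})^{\zeta\rho}$. This proves (10).

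Now consider the dynamics. A *bond* is a pair of initially caged particles at initial distance at most 1/5. It *breaks* when its length first differs from the initial length by more than 0.02. We claim that, where regularity persists, a bond ij can break only if a bond containing i or j broke strictly earlier.

Suppose not, and let s be the time of the break. Let S consist of i, j and the particles bonded to them. A shift is shorter than 0.01, so these bonds have length at most 0.23 at time s. Thus S has diameter below 0.7 at both times 0 and s.

Sort S into at most K² classes, according to the cubes of diameter δ occupied at the two times. Discard the classes with fewer than ηρ members, which removes at most ζρ particles. By (R3) at time 0, any two remaining classes are joined by a contact. By (R2) at time s, that pair has shortened by less than 2δ. So no distance between the two classes has shortened by more than 6δ. Exchanging the two times, none has grown by more than 6δ. Hence an isometry takes the positions at time s of all retained particles to within 10⁻³ of their initial positions $x_l$.

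Let $x_i+d\,\mathbf e$, with |**e**|=1, be the image of particle i under this isometry, and suppose d≥0.01. Since i is caged, each of the two cells containing $x_i\pm0.17\,\mathbf e$ holds a retained particle of S that was initially in contact with i.

The one behind i gives d+0.15≤0.231, so d<0.1. For the one in front, at $x_i+z$, we have $z\cdot\mathbf e\ge0.15$ and |z|≤0.19. Then $|z|^2-|z-d\mathbf e|^2\ge0.2d$, and so

$$|z|-|z-d\mathbf e|\ge\frac{0.2\,d}{0.38}>0.005 .$$

This contact has shortened by at least 0.004>2δ, contradicting (R2). Hence d<0.01. The same holds for j, so the bond ij has not broken. This proves the claim.

Finally, put $t=e^{c'\rho^2}$ and $n=\lceil8eC_1\rho t\rceil$. Let Ω have radius R=3n and be concentric with the given unit ball. By reversibility, regularity is lost at the same mean rate as it is regained. That rate is at most the Q-average of $n_\Omega\mathbf 1\{\text{not regular}\}$, where $n_\Omega$ counts the particles within distance 5 of Ω. By (4), the average of $n_\Omega^2$ is at most $R^6e^{C\rho}$. The Cauchy–Schwarz inequality and (10) show that, for small c′, regularity persists up to time t except with probability $e^{-c\rho^2}$.

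Except with probability $Cn^3\rho\,t^n/n!$, no particle initially within distance n of the center makes n moves. These particles then stay well inside Ω. By the claim, a break in the unit ball requires a chain of n bonds, each sharing a particle with the next, with trial moves at strictly ordered times. By (R1), the probability of such a chain is at most

$$(C_1\rho)^2(2C_1\rho)^n\frac{(2t)^n}{n!}\le(C_1\rho)^2\,2^{-n}.$$

By (R1) and (R4), at least 99% of the particles in the unit ball are caged. ∎

The three algorithms can now be compared on one observable. Let B(t) be the equilibrium number per unit volume of pairs that are within distance 1/4 at both times 0 and t. Under the hypotheses of Theorem 3, its disorder average for MC stays above a positive constant until $t=e^{c\rho^2}$. Theorems 1 and 2, applied to the indicator of $r_{ij}\le1/4$ and combined with (4), give $B(t)\le e^{C\rho-t/\tau}+o(1)$ for the nonlocal algorithms. The decay times of B, in sweeps and at fixed Δ, are therefore:

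| | ρ≥ρ₀ fixed, N→∞ | ρ=ε log N |
|---|---|---|
| MC, T≤c/ρ² | at least $e^{c\rho^2}$ | at least $N^{c\log N}$ |
| SW, any T≤1 | at most $N^{2/3+o(1)}$ | at most N |
| JSW, any T≤1 | at most $e^{C\rho}$ | at most $N^{1/100}$ |

In summary, we have exhibited a three-dimensional soft sphere glass whose relaxation time under nonlocal Monte Carlo stays bounded as T→0. In the thermodynamic limit, JSW gains a factor $e^{c\rho^2-C\rho}$ over MC. For ρ=ε log N, swaps alone gain more than any power of N.

These results concern the model (1)–(2). They give no bound for the binary mixture of [1] or the polydisperse models of [4]. They are also asymptotic: the constants are not optimized, and we report no simulations. It would be useful to measure the density and size at which the gain sets in, and to learn how much of it survives with a small number of species.
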